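# A SHORT PROOF OF THE QUANTITATIVE MORSE LEMMA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gouëzel and Shchur proved that a $(\lambda,C)$-quasi-geodesic in a $\delta$-hyperbolic space is within Hausdorff distance $92\lambda^2(C+\delta)$ of any geodesic with the same endpoints. We give a short, self-contained proof, with $56$ in place of $92$. It rests on Frink's chain inequality and one integration.

## 1. Introduction

In a Gromov-hyperbolic space, a quasi-geodesic stays uniformly close to any geodesic joining its endpoints. This is the Morse lemma, and one may ask how the bound depends on the quasi-geodesic constants $\lambda, C$ and on the hyperbolicity constant $\delta$. For fixed $C$ and $\delta$, the classical argument by exponential divergence gives a bound of order $\lambda^2\log\lambda$ (see [Shc13, Section 5.1]). The optimal order $\lambda^2(C+\delta)$ was found by Shchur [Shc13]. His proof contained a gap, which Gouëzel and Shchur filled in [GS19]. The argument written out there gives the constant $2460$, and an optimized version, verified in Isabelle/HOL [Gou18], gives $92$. We know of no other complete proof of a bound of this order.

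The purpose of this note is to prove their result [GS19, Theorem 1.1] more simply. The constant improves as well.

**Theorem 1.1.** *Let $X$ be a $\delta$-hyperbolic metric space. If a $(\lambda,C)$-quasi-geodesic $Q$ and a geodesic segment $G$ in $X$ have the same endpoints, then*
$$HD(Q,G)\leqslant 56\lambda^2(C+\delta).$$

Our conventions are those of [GS19]. Given $\lambda\geqslant1$ and $C\geqslant0$, a $(\lambda,C)$-quasi-geodesic with endpoints $f(u^-)$ and $f(u^+)$ is the image of a map $f:[u^-,u^+]\to X$ such that
$$\lambda^{-1}|t-s|-C\leqslant d(f(s),f(t))\leqslant\lambda|t-s|+C\qquad\text{for all }s,t.$$
Geodesic segments correspond to $\lambda=1$ and $C=0$, and $HD$ denotes the Hausdorff distance. The Gromov product is $(x,y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$, and $\delta$-hyperbolicity means that
$$(x,z)_w\geqslant\min\big((x,y)_w,(y,z)_w\big)-\delta\qquad\text{for all }x,y,z,w\in X.\tag{1.1}$$
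We do not assume that $f$ is continuous or that $X$ is geodesic.

The proof in [GS19] first embeds $X$ in a geodesic space by the Bonk–Schramm theorem and replaces $f$ by a continuous map. It then runs two nested inductions, using several lemmas on closest-point projections to quasiconvex sets. None of these steps is needed here. Instead, we cut $Q$ at a point $o$ and measure lengths with the function $e^{-(x,y)_o}$. We move along the two halves of $Q$ at equal speed for this notion of length, starting from the endpoints. At each instant, the two moving points satisfy an elementary inequality, and integrating it gives the theorem.

Several ingredients are borrowed. The chain inequality, Lemma 2.1 below, and its proof by halving are classical. They go back to Frink [Fri37] (see also [Sch06]) and underlie the construction of visual metrics [GdlH90, Chapter 7]. Our notion of length is a discrete analogue of the conformal length of [BHK01]. The idea of comparing the two halves of $Q$, so as to reach a convergent exponential integral, is already in [Shc13] and [GS19]. The latter paper also suggests estimating a Gromov product rather than the distance to $G$. What appears to be new is the matching of the two halves by length, which replaces the projections and the inductions. The present proof has not been checked by computer.

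## 2. Proof of the main theorem

Let $f:[u^-,u^+]\to X$ parametrize $Q$, and write $p=f(u^-)$ and $q=f(u^+)$. The main estimate is
$$(p,q)_{f(z)}\leqslant54\lambda^2(C+\delta)\qquad\text{for all }z\in[u^-,u^+].\tag{2.1}$$

*The estimate (2.1) implies the theorem.* This deduction is routine. Put $L=d(p,q)$, and for $s\in[0,L]$ let $g_s$ be the point of $G$ at distance $s$ from $p$. The function $\pi(x)=(x,q)_p$ is $1$-Lipschitz from $X$ to $[0,L]$, with $\pi(p)=0$ and $\pi(q)=L$. Expanding the Gromov products gives, for every $x\in X$,
$$2(p,g_s)_x=d(x,g_s)+(p,q)_x+(\pi(x)-s),$$
$$2(g_s,q)_x=d(x,g_s)+(p,q)_x-(\pi(x)-s).$$
By (1.1), the smaller of these two numbers is at most $2(p,q)_x+2\delta$. Hence
$$d(x,g_s)\leqslant(p,q)_x+|\pi(x)-s|+2\delta.\tag{2.2}$$

Given $x\in Q$, we apply (2.2) with $s=\pi(x)$. Conversely, let $s\in[0,L]$ and $\varepsilon>0$. Along a fine enough subdivision of $[u^-,u^+]$, the function $\pi\circ f$ goes from $0$ to $L$ in steps of size at most $C+\varepsilon$. So we can apply (2.2) to some $x\in Q$ with $|\pi(x)-s|\leqslant C+\varepsilon$. Using (2.1) and letting $\varepsilon\to0$, we get
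$$HD(Q,G)\leqslant54\lambda^2(C+\delta)+C+2\delta\leqslant56\lambda^2(C+\delta).$$

*Proof of (2.1).* Fix $z$, and set $o=f(z)$ and $M=(p,q)_o$. For $D>3(C+\delta)$, replace the metric $d$ by $d/D$ and the map $f$ by $t\mapsto f(z+Dt)$. This leaves $\lambda$ unchanged and divides $C$, $\delta$ and $M$ by $D$. Since $D$ can be arbitrarily close to $3(C+\delta)$, it suffices to show that
$$M\leqslant18\lambda^2\qquad\text{when }z=0\text{ and }C,\delta\leqslant1/3.\tag{2.3}$$
We make these assumptions from now on.

Put $\rho(x,y)=e^{-(x,y)_o}$. This function is positive and symmetric, with $\rho(p,q)=e^{-M}$ and $\rho(o,x)=1$ for all $x$. A *chain* is a sequence $y_0,\dots,y_n$ in $X$ with $n\geqslant1$. Its *links* are the pairs of consecutive points, and its *length* is $\sum_{k=1}^n\rho(y_{k-1},y_k)$. Hyperbolicity enters the proof of (2.3) only through the following lemma, which we prove afterwards.

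**Lemma 2.1.** *If a chain of length $S$ joins $x$ to $y$, then $\rho(x,y)\leqslant2S$.*

We sample each half of $Q$ at time intervals $1/\lambda$. Fix a sign $\pm$, and let $n$ be the least positive integer with $n\geqslant\lambda|u^\pm|$. Set
$$t_i=\min(i/\lambda,|u^\pm|),\qquad x_i=f(\pm t_i)\qquad(0\leqslant i\leqslant n).$$
This is a chain from $o$ to $f(u^\pm)$. Let
$$R_i=\sum_{k=i+1}^n\rho(x_{k-1},x_k)$$
be the length that remains after $x_i$. Then $R_n=0$, and Lemma 2.1 gives $R_0\geqslant1/2$ because $\rho(o,x_n)=1$. The disjoint intervals $I_i=[R_i,R_{i-1})$, for $1\leqslant i\leqslant n$, therefore cover $[0,1/2)$. Define a step function $\varphi$ by
$$\varphi(r)=e^{d(o,x_i)-t_i/\lambda}\qquad\text{for }r\in I_i.$$

The upper quasi-geodesic inequality gives $d(x_{i-1},x_i)\leqslant1+C\leqslant4/3$. By the triangle inequality, $(x_{i-1},x_i)_o\geqslant d(o,x_i)-4/3$, so
$$|I_i|=\rho(x_{i-1},x_i)\leqslant e^{4/3-d(o,x_i)}.$$
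Moreover, $t_i=i/\lambda$ for $i<n$ and $t_n\geqslant(n-1)/\lambda$, so
$$\sum_{i=1}^ne^{-t_i/\lambda}\leqslant\int_0^{n-1}e^{-s/\lambda^2}\,ds+e^{-(n-1)/\lambda^2}=\lambda^2-(\lambda^2-1)e^{-(n-1)/\lambda^2}\leqslant\lambda^2.$$
Together, these two bounds give
$$\int_0^{1/2}\varphi(r)\,dr\leqslant\sum_{i=1}^n|I_i|\,e^{d(o,x_i)-t_i/\lambda}\leqslant e^{4/3}\lambda^2.\tag{2.4}$$

We now compare the two halves, marking the objects attached to each with its sign. Let $r\in[0,1/2)$, and take $i,j$ such that $r\in I_i^-\cap I_j^+$. Consider the chain that follows the negative half from $x_i^-$ out to $p$, jumps to $q$ in one link, and follows the positive half back to $x_j^+$. Its length is $R_i^-+e^{-M}+R_j^+\leqslant2r+e^{-M}$. By Lemma 2.1,
$$e^{-(x_i^-,x_j^+)_o}\leqslant2(2r+e^{-M}).\tag{2.5}$$
On the other hand, the lower quasi-geodesic inequality gives $d(x_i^-,x_j^+)\geqslant(t_i^-+t_j^+)/\lambda-1/3$, that is,
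$$2(x_i^-,x_j^+)_o\leqslant\big(d(o,x_i^-)-t_i^-/\lambda\big)+\big(d(o,x_j^+)-t_j^+/\lambda\big)+1/3.\tag{2.6}$$
From (2.5), (2.6) and the inequality of arithmetic and geometric means, we obtain
$$\frac1{2r+e^{-M}}\leqslant2e^{(x_i^-,x_j^+)_o}\leqslant2e^{1/6}\sqrt{\varphi^-(r)\varphi^+(r)}\leqslant e^{1/6}\big(\varphi^-(r)+\varphi^+(r)\big).$$
Integrating over $r\in[0,1/2)$ and using (2.4) for both signs yields
$$\frac M2\leqslant\frac12\log(1+e^M)=\int_0^{1/2}\frac{dr}{2r+e^{-M}}\leqslant2e^{3/2}\lambda^2.$$
As $e^{3/2}<9/2$, this proves (2.3), and with it (2.1) and Theorem 1.1. □

*Proof of Lemma 2.1.* Since $e^{2\delta}\leqslant e^{2/3}<2$, two applications of (1.1) show that any four points satisfy
$$\rho(x,y)\leqslant2\max\big(\rho(x,v),\rho(v,w),\rho(w,y)\big).\tag{2.7}$$
Note also that $\rho(v,v)\leqslant\rho(v,w)$, because $(v,w)_o\leqslant d(o,v)=(v,v)_o$.

Let $x=y_0,\dots,y_n=y$ be a chain of length $S$. We argue by induction on $n$, the case $n=1$ being clear. Let $k$ be the least index such that the first $k$ links have total length greater than $S/2$. The links before the $k$-th have total length at most $S/2$, and so do the links after it.

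It follows that $\rho(y_0,y_{k-1})\leqslant S$. For $k>1$ this is the induction hypothesis, and for $k=1$ we have $\rho(y_0,y_0)\leqslant\rho(y_0,y_1)\leqslant S$. In the same way, $\rho(y_k,y_n)\leqslant S$. Finally, $\rho(y_{k-1},y_k)\leqslant S$. Now (2.7), with $v=y_{k-1}$ and $w=y_k$, gives $\rho(x,y)\leqslant2S$. □

We close with two comments on the constants.

- Each quasi-geodesic inequality contributes one factor $\lambda$. The upper one dictates the time step $1/\lambda$, and the lower one provides the weights $e^{-t_i/\lambda}$. The factor $\lambda^2$ bounds the sum of these weights.
- The rescaling only requires $D>3\max(C,\delta)$. The same proof therefore gives $HD(Q,G)\leqslant54\lambda^2\max(C,\delta)+C+2\delta$. We have not tried to optimize further.

## References

[BHK01] M. Bonk, J. Heinonen and P. Koskela, *Uniformizing Gromov hyperbolic spaces*, Astérisque 270 (2001).

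[Fri37] A. H. Frink, *Distance functions and the metrization problem*, Bull. Amer. Math. Soc. 43 (1937), 133–142.

[GdlH90] É. Ghys and P. de la Harpe (eds.), *Sur les groupes hyperboliques d'après Mikhael Gromov*, Progress in Mathematics 83, Birkhäuser, 1990.

[Gou18] S. Gouëzel, *Gromov hyperbolicity*, Archive of Formal Proofs, 2018.

[GS19] S. Gouëzel and V. Shchur, *A corrected quantitative version of the Morse lemma*, J. Funct. Anal. 277 (2019), 1258–1268; arXiv:1810.04579.

[Sch06] V. Schroeder, *Quasi-metric and metric spaces*, arXiv:math/0607304, 2006.

[Shc13] V. Shchur, *A quantitative version of the Morse lemma and quasi-isometries fixing the ideal boundary*, J. Funct. Anal. 264 (2013), 815–836; arXiv:1110.6630.
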